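\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\X}{\mathcal X}
\newcommand{\jz}{\langle z\rangle}

\title[Stable ground states without internal modes]{On stable ground states
without internal modes for cubic--quintic--septic Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The classical asymptotic stability theorems for the nonlinear Schr\"odinger
equation concern a stable ground state whose linearization has no nonzero
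eigenvalue and no threshold resonance. To our knowledge, no nonlinearity was
known to have such a ground state in any dimension $d\ge2$. We show that a
polynomial nonlinearity does, in every such dimension.

More precisely, let $Q_\omega$ be a positive decaying solution of
\[
-\Delta Q_\omega+\omega Q_\omega+(2-4\epsilon)Q_\omega^3-6Q_\omega^5+4Q_\omega^7=0
\]
in $\R^d$, where $\epsilon>0$ is small. First, for
$\epsilon^2\le\omega\le\kappa\epsilon^{3/2}$ and $\kappa$ below an explicit
constant, equal to $15$ when $d=3$, we prove that $Q_\omega$ satisfies the
Vakhitov--Kolokolov condition and has no internal mode, no embedded eigenvalue
and no threshold resonance. Second, we show that the constant is sharp, and we
count the internal modes that appear beyond it. For $d\ge3$, it follows that
these solitary waves are asymptotically stable, with the free decay rate
$t^{-d/2}$ and with no spectral hypothesis.
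\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A small perturbation of a stable solitary wave is expected to disperse and to
leave behind a wave with slightly different parameters. How fast this happens
depends on the spectrum of the linearized operator. If zero is its only
eigenvalue and the thresholds are regular, the perturbation decays like a free
wave. An internal mode, that is, a nonzero eigenvalue in the spectral gap,
produces instead a localized oscillation that only nonlinear effects can damp.

\medskip
The theory was first built for the former case. After the work of Soffer and
Weinstein \cite{SW} on equations with a potential, Buslaev and Perelman
\cite{BP} treated the translation-invariant equation on the line, and Cuccagna
\cite{Cu} treated dimensions $d\ge3$. Perelman \cite{Pe} and Rodnianski, Schlag
and Soffer \cite{RSS} extended the theory to multi-solitons. We refer to
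\cite{CM} for a survey. In all of these works the spectral picture is a
hypothesis.

On the line, stable waves without internal modes were exhibited by Martel
\cite{Ma} and Rialland \cite{Ri}, and embedded eigenvalues were excluded in
general by Collot, Germain and Pacherie \cite{CGP}. Less is known in higher
dimensions. The gap property of Costin, Huang and Schlag \cite{CHS} concerns the
cubic ground state in $\R^3$, which is unstable. For pure powers, Kim \cite{Ki}
has recently excluded embedded eigenvalues away from the thresholds; see
\cite{MS,AS} for earlier, numerically assisted results. However, the
computations of \cite{CGNT} find internal modes in the stable range of powers.
For the cubic--quintic equation in $\R^3$, Chen and Yang \cite{CY} proved that
the number of internal modes tends to infinity in the flat-top limit. In the
opposite direction, Petrov \cite{Pet} found numerically that certain quantum
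droplets have all their excitations above the threshold for particle emission,
a property he called self-evaporation.

\medskip
These results leave a basic question open. \emph{In dimension $d\ge2$, is there
a nonlinearity with a stable ground state that satisfies the spectral
hypotheses of \cite{Cu,Pe,RSS}?} We know of no rigorous example. In this paper
we give one by adapting the flat-top analysis of \cite{CY}.

We consider
\begin{equation}\label{NLS}
i\partial_tu=-\Delta u+\beta(|u|^2)u,\qquad
\beta(s)=(2-4\epsilon)s-6s^2+4s^3,\qquad (t,x)\in\R\times\R^d .
\end{equation}
Any nonlinearity $c_3|u|^2u-c_5|u|^4u+c_7|u|^6u$ with positive coefficients can
be rescaled to this form, with $1-2\epsilon=9c_3c_7/(2c_5^2)$. A solitary wave
$e^{i\omega t}Q_\omega$ with real profile solves
\begin{equation}\label{elliptic}
\Delta Q_\omega=F'(Q_\omega),\qquad
F(q)=\frac\omega2q^2+\frac12q^4(1-q^2)^2-\epsilon q^4 .
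\end{equation}
By a \emph{ground state} we mean a positive solution that tends to zero at
infinity. If $0<\omega<2\epsilon$, then $F(1)<0$ and a ground state exists
\cite{BL,BGK}. After a translation it is radial, $Q_\omega'(r)<0$ for $r>0$, and
it decays exponentially together with its derivatives \cite{GNN,BL}. Our results
hold for every ground state, so we do not need uniqueness.

Writing $u=e^{i\omega t}(Q_\omega+a+ib)$ and linearizing, we obtain
\[
\partial_t\binom ab=\mathcal L\binom ab,\qquad
\mathcal L=\begin{pmatrix}0&L_-\\-L_+&0\end{pmatrix},\qquad
L_\pm=-\Delta+V_\pm,
\]
where $V_+=F''(Q_\omega)$ and $V_-=F'(Q_\omega)/Q_\omega$. The essential spectrum
of $\mathcal L$ is $\{i\lambda:\lambda\in\R,\ |\lambda|\ge\omega\}$. We call
\emph{threshold state} a nonzero solution of $\mathcal L\Phi=\pm i\omega\Phi$
such that, as $r\to\infty$,
\begin{equation}\label{growth}
\int_{|x|<r}|\Phi|^2\,dx=O(r^2)\quad\text{if }d=2,\qquad
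\int_{|x|<r}|\Phi|^2\,dx=o(r^d)\quad\text{if }d\ge3 .
\end{equation}
This class contains the threshold eigenfunctions and the resonances in the usual
sense. The hypotheses in question are the following.
\begin{itemize}
\item[(S1)] $L_+$ has exactly one negative eigenvalue, counted with
multiplicity, its kernel is spanned by the $\partial_{x_j}Q_\omega$, and
$\langle L_+^{-1}Q_\omega,Q_\omega\rangle<0$.
\item[(S2)] Zero is the only eigenvalue of $\mathcal L$.
\item[(S3)] There is no threshold state.
\end{itemize}
The inequality in (S1) is the Vakhitov--Kolokolov condition. For
energy-subcritical equations, (S1) implies orbital stability \cite{We,GSS}.

\medskip
Let us explain why \eqref{NLS} is a good candidate. A flat-top ground state
resembles a liquid drop of large radius $R$. Its slowest oscillations are
Rayleigh's capillary waves \cite{Ra}, whose frequencies are of order
$R^{-3/2}$. For the cubic--quintic equation the threshold $\omega$ tends to
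$3/16$ as $R\to\infty$, so more and more oscillations fall into the gap. The
nonlinearity in \eqref{NLS} is repulsive at small amplitude, and this separates
the two scales. The radius $R\approx\epsilon^{-1}$ is fixed by $\epsilon$, while
$\omega$ may be taken much smaller than $R^{-3/2}$. Every oscillation of the
drop should then lie in the continuous spectrum, where it can radiate.

Set
\begin{equation}\label{kappa}
\kappa_\ell=15\left(\frac{\ell(\ell-1)(\ell+d-1)}{(d-1)^3}\right)^{1/2},
\qquad \ell\ge2 .
\end{equation}
Thus $\kappa_2=15$ when $d=3$. We prove two theorems.

\begin{thm}\label{thm-none}
Let $d\ge2$ and $0<\kappa<\kappa_2$. There is $\epsilon_0>0$ such that, if
\[
0<\epsilon<\epsilon_0,\qquad \epsilon^2\le\omega\le\kappa\epsilon^{3/2},
\]
then every ground state $Q_\omega$ satisfies \textup{(S1)}, \textup{(S2)} and
\textup{(S3)}.
\end{thm}

The upper end of this frequency window is sharp.

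\begin{thm}\label{thm-count}
Let $d\ge2$, $n\ge2$, $\kappa_n<\kappa<\kappa_{n+1}$ and
$\omega=\kappa\epsilon^{3/2}$. If $\epsilon$ is small enough, every ground state
satisfies \textup{(S1)} and \textup{(S3)}, and the nonzero eigenvalues of
$\mathcal L$ are of the form $\pm i\lambda$ with $0<\lambda<\omega$. There is
exactly one such pair in each angular-momentum sector $2\le\ell\le n$, and there
is none in the other sectors.
\end{thm}

Theorem~\ref{thm-none} makes Cuccagna's theorem unconditional for \eqref{NLS}.

\begin{cor}\label{cor-stab}
Let $d\ge3$, let $\kappa$ and $\epsilon$ be as in Theorem~\ref{thm-none}, and let
$Q_{\omega_0}$ be a ground state with
$\epsilon^2<\omega_0<\kappa\epsilon^{3/2}$. It lies on a smooth branch
$\omega\mapsto Q_\omega$, and there are $N\in\mathbb N$ and $\delta,C>0$ with the
following property. If
\begin{equation}\label{data}
\|\langle x\rangle(u_0-Q_{\omega_0})\|_{H^N}+\|u_0-Q_{\omega_0}\|_{W^{N,1}}<\delta,
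\end{equation}
then the solution of \eqref{NLS} with datum $u_0$ exists for all $t\ge0$, and
\begin{equation}\label{decay}
\begin{gathered}
u(t,x)=e^{i\vartheta(t)+\frac i2v(t)\cdot x}
\bigl(Q_{\omega(t)}(x-y(t))+\eta(t,x)\bigr),\\
\|\eta(t)\|_{W^{1,\infty}}\le C(1+t)^{-d/2},\qquad
|\dot\omega(t)|+|\dot v(t)|\le C(1+t)^{-d},
\end{gathered}
\end{equation}
for suitable parameters $\vartheta(t),\omega(t)\in\R$ and $v(t),y(t)\in\R^d$.
\end{cor}

\begin{rem}
For $d\ge3$, equation \eqref{NLS} is energy-supercritical, but this plays no
role. Our ground states are bounded by $3/2$, so (S1)--(S3) also hold for every
smooth nonlinearity that agrees with $\beta$ on $[0,4]$, including compactly
supported ones. We do not claim that the lower bound $\omega\ge\epsilon^2$ is
optimal, or that these waves are global minimizers of the energy at fixed mass.
\end{rem}

We now describe the proof. From \cite{CY} we take the reduction of the ground
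state to a one-dimensional kink at the edge of the plateau, the computation of
$R$ from the radial energy identity, the use of $Q_\omega'$ as a trial function
in all sectors, and monotonicity in $\ell$. We also follow \cite{CY} in counting
internal modes by a Morse index at the threshold. Our quadratic form is a
two-component version of the operator $L_+-\omega^2L_-^{-1}$ used there.

The $\phi^6$ kink of \cite{CY} is replaced here by a $\phi^8$ kink with an
algebraic tail. Its linearization has no spectral gap, so we do not perturb from
it. Instead we impose a Dirichlet condition at one point of the interface.
Outside that point the nonlinearity is repulsive, and inside it the drop is too
stiff to oscillate at frequency $\omega$. This reduces the threshold form to an
explicit $2\times2$ matrix, from which we read off (S1), (S3) and the number of
internal modes.

It remains to show that the oscillations pushed into the continuous spectrum are
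not embedded eigenvalues. In the nonradial sectors, the positivity argument of
\cite{CGP} applies. In the radial sector it fails, because $L_+$ has a negative
direction. There we show that an embedded frequency $\lambda$ would have to
satisfy both $\lambda R=o(1)$ and $\lambda R\gtrsim1$.

\medskip
Section~2 contains the estimates on the ground state. Section~3 treats the gap
and the thresholds. Section~4 excludes embedded eigenvalues and completes the
proofs of Theorems~\ref{thm-none} and~\ref{thm-count}.
Corollary~\ref{cor-stab} is proved in Section~5.

\section{Asymptotics of $Q_\omega$}

In Sections 2--4 we fix $d\ge2$ and $K>0$, and we assume that $\epsilon$ is small
and
\begin{equation}\label{range}
\epsilon^2\le\omega\le K\epsilon^{3/2}.
\end{equation}
We write $Q$ for any ground state. Constants depend only on $d$, $K$ and, in
Section~3, on the sector $\ell$. The symbol $o(1)$ refers to $\epsilon\to0$, and
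is uniform in $\omega$ and $Q$. Set
\[
p=-Q'>0,\qquad U_\pm=V_\pm-\omega,\qquad X=\omega^{-1/2}.
\]
On functions of $r$, $\Delta$ means $\partial_r^2+\frac{d-1}r\partial_r$. The
equation and its derivative read
\begin{equation}\label{ode}
p'+\frac{d-1}rp=-F'(Q),\qquad \Delta p=V_+p+\frac{d-1}{r^2}p .
\end{equation}
The first of these gives the energy identity
\begin{equation}\label{energy}
E(r):=\frac12p(r)^2-F(Q(r))=\int_r^\infty\frac{d-1}sp(s)^2\,ds>0 .
\end{equation}

Let $q_*$ be the largest zero of $F'$. For $\epsilon=\omega=0$ one has
$F'(q)=2q^3(1-q^2)(1-2q^2)$ and $F''(1)=4$. Hence
\begin{equation}\label{qstar}
q_*=1+O(\epsilon),\qquad F(q_*)=-\epsilon+O(\epsilon^{3/2}).
\end{equation}
Since $F'(Q(0))=\Delta Q(0)\le0$, we have $Q\le q_*$. Since $F(Q(0))=-E(0)<0$,
we have $(1-Q(0)^2)^2<2\epsilon$ and $E(0)\le2\epsilon$. Therefore
\begin{equation}\label{p2}
p^2=Q^4(1-Q^2)^2+O(\epsilon).
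\end{equation}
Define $R$ by $Q(R)=1/3$, and put
\[
z=r-R,\qquad \jz=1+|z|,\qquad w(r)=(r/R)^{d-1},\qquad d\mu=w\,dr .
\]
The limiting kink $P$ and its surface tension $\sigma$ are given by
\[
P'=-P^2(1-P^2),\qquad P(0)=\frac13,\qquad
\sigma=\int_\R(P')^2\,dz=\int_0^1q^2(1-q^2)\,dq=\frac2{15}.
\]

\subsection{The plateau and the interface}

\begin{prop}\label{prop-in}
We have $R\gtrsim\epsilon^{-1}$, and $Q(R+\cdot)\to P$ in $C^2_{\rm loc}(\R)$.
There are constants $L,k>0$ such that $V_+\ge1$ on $[0,R-L]$ and
\begin{equation}\label{in}
0\le q_*-Q\lesssim e^{kz},\qquad p\lesssim\min\{r,1\}\,e^{kz},
\qquad 0\le r\le R .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{energy} and \eqref{p2},
\[
2\epsilon\ge E(0)\ge\frac{d-1}R\int_{\{1/3<Q<1/2\}}p^2\,dr\gtrsim\frac1R .
\]
By \eqref{p2}, $Q'(R)\to P'(0)$. The local convergence now follows from
continuous dependence for the radial equation.

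Since $P(-\infty)=1$, we can fix $L$ so that $F''\ge1$ on $[Q(R-L),q_*]$ for all
small $\epsilon$. Then $h=q_*-Q$ satisfies $h\le\Delta h\lesssim h$ on $[0,R-L]$.
With $k=d^{-1/2}$ we have $\Delta\cosh(kr)\le\cosh(kr)$, so the maximum principle
gives $h\lesssim\cosh(kr)/\cosh(k(R-L))\lesssim e^{kz}$. The bound on $p$ follows
from $r^{d-1}p(r)=\int_0^r\Delta h(s)\,s^{d-1}ds$. On $[R-L,R]$ both bounds are
immediate.
\end{proof}

In particular, $X\le\epsilon^{-1}\lesssim R$.

\subsection{The tail}

\begin{prop}\label{prop-out}
For $r\ge R$ we have
\begin{gather}
0\le U_-\le U_+,\label{repulsive}\\
Q\lesssim\jz^{-1},\qquad p\lesssim\jz^{-2},\qquad |p'|\lesssim\jz^{-3},\label{out}\\
\int_R^\infty p\,d\mu\lesssim1,\qquad
\int_r^\infty Q^2\,d\mu\lesssim w(r)Q(r)^2\min\{Q(r)^{-1},X\}.\label{tailint}
\end{gather}
\end{prop}

\begin{proof}
Here $Q^2\le1/9$, so \eqref{repulsive} follows from
\[
U_-=Q^2(2-4\epsilon-6Q^2+4Q^4),\qquad U_+-U_-=2Q^2(2-4\epsilon-12Q^2+12Q^4).
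\]
In particular $F'(Q)>0$, and $p$ is decreasing by \eqref{ode}. Hence
$E\le\frac{d-1}RpQ$, and \eqref{energy} gives
\[
\sqrt{2F(Q)}\le p\le\sqrt{2F(Q)}+\frac{2(d-1)}RQ .
\]
Since $\omega Q^2+\frac12Q^4\le2F(Q)\le\omega Q^2+Q^4$ and $X\lesssim R$, we obtain
\begin{equation}\label{pQ}
\max\{Q^2/2,\ Q/X\}\le p\lesssim Q^2+Q/X .
\end{equation}
Integrating the first lower bound over $[r,r+y/2]$ and the second over
$[r+y/2,r+y]$ gives
\begin{equation}\label{Qdecay}
Q(r+y)\lesssim\frac{Q(r)}{1+yQ(r)}\,e^{-y/(2X)},\qquad r\ge R,\quad y\ge0 .
\end{equation}
Taking $r=R$, and using \eqref{pQ} and \eqref{ode}, we get \eqref{out}. Finally,
\[
\frac{w(r+y)}{w(r)}\le(1+y/R)^{d-1}\lesssim e^{y/(4X)} .
\]
Together with \eqref{pQ} and \eqref{Qdecay}, this gives \eqref{tailint}.
\end{proof}

\subsection{The radius and the regular zero-energy solution}

\begin{prop}\label{prop-R}
We have $\epsilon R=(d-1)\sigma+o(1)$.
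\end{prop}

\begin{proof}
By \eqref{in} and \eqref{out}, the function $(R/r)p^2$ is bounded by
$C\jz e^{2kz}$ for $z\le0$ and by $C\jz^{-4}$ for $z\ge0$. Dominated convergence
in \eqref{energy} gives $RE(0)\to(d-1)\sigma$. On the other hand,
$E(0)=-F(Q(0))=\epsilon(1+o(1))$ by \eqref{qstar} and \eqref{in}.
\end{proof}

From now on we use freely that
\begin{equation}\label{scales}
R^{-2}\lesssim\omega\lesssim R^{-3/2},\qquad R^{3/4}\lesssim X\lesssim R .
\end{equation}

\begin{lem}\label{lem-psi}
There is a smooth radial solution $\psi$ of $L_+\psi=0$, positive on $[0,R]$,
such that
\[
\psi/p=1+O(R^{-2}),\qquad(\psi/p)'=O(R^{-2})\qquad\text{on }[R-L,R].
\]
\end{lem}

\begin{proof}
The regular solution with $\psi(0)>0$ is positive and increasing on $[0,R-L]$,
because $V_+\ge1$ there. Normalize it by $\psi(R-L)=p(R-L)$. By \eqref{ode},
\[
wp^2(\psi/p)'(r)=-\int_0^r\frac{d-1}{s^2}\,p\psi\,d\mu .
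\]
The boundary term at the origin vanishes since $d\ge2$. By \eqref{in}, the part
of the integral over $[0,R-L]$ is $O(R^{-2})$. On $[R-L,R]$, both $w$ and $p$ are
bounded above and below by positive constants, and Gronwall's inequality
finishes the proof.
\end{proof}

\section{Internal modes and threshold states}

\subsection{Spherical harmonic decomposition and the threshold form}

On spherical harmonics of degree $\ell$, the operators $L_\pm$ act as
\[
L_\pm^{(\ell)}=-\Delta+\frac{\Lambda_\ell}{r^2}+V_\pm,\qquad
\Lambda_\ell=\ell(\ell+d-2).
\]
For functions of $r$, the symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$
refer to $L^2(d\mu)$, and $\|\cdot\|_I$ is the norm on an interval $I$. Since
$L_-^{(0)}Q=0$ and $L_+^{(1)}p=0$, we have
\begin{align}
\langle L_-^{(\ell)}f,f\rangle&=\int\Bigl(Q^2\bigl((f/Q)'\bigr)^2
+\frac{\Lambda_\ell}{r^2}f^2\Bigr)d\mu,\label{gs-}\\
\langle L_+^{(\ell)}f,f\rangle&=\int\Bigl(p^2\bigl((f/p)'\bigr)^2
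+\frac{\Lambda_\ell-\Lambda_1}{r^2}f^2\Bigr)d\mu .\label{gs+}
\end{align}
The second formula holds if $\ell\ge1$, or if $f$ vanishes near the origin. Thus
$L_-\ge0$, with kernel spanned by $Q$. Also $L_+^{(1)}\ge0$, with kernel spanned
by $p$, and $L_+^{(\ell)}>0$ for $\ell\ge2$.

Eigenvalues $\pm i\lambda$ of $\mathcal L$ with $\lambda>0$ correspond to nonzero
real solutions, in some sector, of
\begin{equation}\label{system}
L_+^{(\ell)}a=\lambda b,\qquad L_-^{(\ell)}b=\lambda a .
\end{equation}
So do threshold states, with $\lambda=\omega$. Neither component of such a
solution vanishes identically. We study \eqref{system} through the form
\[
\E^{(\ell)}(a,b)=\int_0^\infty\Bigl(a'^2+b'^2+\frac{\Lambda_\ell}{r^2}(a^2+b^2)
+U_+a^2+U_-b^2+\omega(a-b)^2\Bigr)d\mu .
\]
For decaying functions it equals
$\langle L_+^{(\ell)}a,a\rangle+\langle L_-^{(\ell)}b,b\rangle-2\omega\langle a,b\rangle$.
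To include resonances, we define it on the space $\X_\ell$ of real pairs in
$H^1_{\rm loc}(0,\infty)$ such that
\[
\int_0^\infty\Bigl(a'^2+b'^2+\frac{\Lambda_\ell}{r^2}(a^2+b^2)+(a-b)^2\Bigr)d\mu<\infty .
\]
As radial functions on $\R^d$, such $a$ and $b$ belong to $H^1$ of every ball and
grow at most polynomially, so the potential terms are finite. We write
$\E^{(\ell)}[\cdot,\cdot]$ for the associated bilinear form. Note that
$\X_{\ell+1}\subset\X_\ell$ and $\E^{(\ell+1)}\ge\E^{(\ell)}$.

\subsection{Reduction to the interface}

For $\tilde Y=(\tilde a,\tilde b)\in\X_\ell$ with $\tilde Y(R)=0$, define
\[
\mathcal N(\tilde Y)^2=\|\tilde a\|_{(0,R)}^2+\|\jz^{-1}\tilde b\|_{(0,R)}^2
+\|\tilde a'\|_{(R,\infty)}^2+\|\tilde b'\|_{(R,\infty)}^2 .
\]
This quantity vanishes only if $\tilde Y=0$.

\begin{lem}\label{lem-dir}
If $\tilde Y\in\X_\ell$ and $\tilde Y(R)=0$, then
$\E^{(\ell)}(\tilde Y)\gtrsim\mathcal N(\tilde Y)^2$.
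\end{lem}

\begin{proof}
We discard the centrifugal term. By \eqref{repulsive}, the integral over
$(R,\infty)$ is at least
$\|\tilde a'\|_{(R,\infty)}^2+\|\tilde b'\|_{(R,\infty)}^2$. The integral over
$(0,R)$ is $I_++I_--2\omega\int_0^R\tilde a\tilde b\,d\mu$, where
\[
I_+=\int_0^R(\tilde a'^2+V_+\tilde a^2)\,d\mu,\qquad
I_-=\int_0^R(\tilde b'^2+V_-\tilde b^2)\,d\mu .
\]
By Lemma~\ref{lem-psi} and the condition $\tilde a(R)=0$,
\[
I_+=\int_0^R\psi^2\bigl((\tilde a/\psi)'\bigr)^2d\mu\gtrsim\|\tilde a\|_{(R-L,R)}^2 .
\]
Proposition~\ref{prop-in} also gives
$I_+\ge\|\tilde a\|_{(0,R)}^2-C\|\tilde a\|_{(R-L,R)}^2$. Hence
$I_+\gtrsim\|\tilde a\|_{(0,R)}^2$.

Next, $1/3\le Q\le q_*$ on $[0,R]$. Hardy's inequality for the distance to the
boundary of a ball, which holds with constant $4$, gives
\[
I_-=\int_0^RQ^2\bigl((\tilde b/Q)'\bigr)^2d\mu\gtrsim\|\jz^{-1}\tilde b\|_{(0,R)}^2 .
\]
The coupling term is at most $\omega(1+R)\mathcal N(\tilde Y)^2$ in absolute
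value, and $\omega R=o(1)$.
\end{proof}

Choose a smooth cutoff $0\le\chi\le1$, equal to $1$ on $[R/2,R+X]$ and supported
in $[R/4,R+2X]$, with $|\chi'|\lesssim X^{-1}$ and $|\chi''|\lesssim X^{-2}$. Set
$\theta=(r/R)^\ell$ and
\[
A=\chi p,\qquad
B=\begin{cases}\theta Q,&r\le R,\\ \chi Q,&r\ge R.\end{cases}
\]
The function $A$ describes a displacement of the interface, and $B$ describes an
incompressible flow inside the drop. Each $Y=(a,b)\in\X_\ell$ decomposes as
\begin{equation}\label{decomp}
Y=(tA,sB)+\tilde Y,\qquad t=\frac{a(R)}{p(R)},\quad s=\frac{b(R)}{Q(R)},\quad
\tilde Y(R)=0 .
\end{equation}

\begin{prop}\label{prop-red}
For each fixed $\ell\ge0$,
\begin{equation}\label{matrix}
\E^{(\ell)}(tA,sB)=\frac{(\Lambda_\ell-\Lambda_1)\sigma+o(1)}{R^2}\,t^2
-(1+o(1))\,\omega ts+\frac{\ell+o(1)}R\,s^2,
\end{equation}
and the coefficient of $s^2$ is nonnegative. Moreover, with the notation
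\eqref{decomp},
\begin{equation}\label{lower}
\E^{(\ell)}(Y)\ge\E^{(\ell)}(tA,sB)-C\omega^2t^2
-C\Bigl(\frac{\ell^2}{R^2}+\omega^2R\Bigr)s^2+c\,\mathcal N(\tilde Y)^2 .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: the matrix.}
By \eqref{gs+}, \eqref{in}, \eqref{out} and dominated convergence,
\[
\langle L_+^{(\ell)}A,A\rangle=\int p^2\chi'^2d\mu
+(\Lambda_\ell-\Lambda_1)\int\frac{A^2}{r^2}d\mu
=O(X^{-5})+\frac{(\Lambda_\ell-\Lambda_1)\sigma+o(1)}{R^2},
\]
and $X^{-5}=o(R^{-2})$. In the same way,
$\langle A,B\rangle\to\int_\R P|P'|\,dz=1/2$.

We evaluate the form of $L_-^{(\ell)}$ on $B$ by \eqref{gs-}, which shows that it
is nonnegative. The region $r\ge R$ contributes $O(X^{-3}+R^{-2})=o(R^{-1})$. For
the region $r\le R$, we have
\[
\int_0^R\Bigl(\theta'^2+\frac{\Lambda_\ell}{r^2}\theta^2\Bigr)d\mu=\frac\ell R,
\]
with an integrand that is $O(R^{-2})$. Since $\int_0^R|Q^2-1|\,d\mu\lesssim1$ by
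\eqref{qstar} and \eqref{in}, this region contributes $\ell/R+O(R^{-2})$. This
proves \eqref{matrix}.

\smallskip\noindent
\emph{Step 2: the cross terms.}
On $[R,R+2X]$ the weight $w$ is comparable to $1$. If $f_1$ and $f_2$ are
supported in $[0,R+2X]$, the one-dimensional Hardy inequality therefore gives
\begin{equation}\label{dual}
|\langle f_1,\tilde a\rangle+\langle f_2,\tilde b\rangle|\lesssim
\bigl(\|f_1\|_{(0,R)}+\|\jz f_1\|_{(R,\infty)}+\|\jz f_2\|\bigr)\mathcal N(\tilde Y).
\end{equation}

The term $\E^{(\ell)}[(A,0),\tilde Y]$ has this form, with
\[
f_1=L_+^{(\ell)}A=\frac{\Lambda_\ell-\Lambda_1}{r^2}A-2\chi'p'-p\Delta\chi,
\qquad f_2=-\omega A .
\]
We have $\|\jz A\|\lesssim1$. The terms with derivatives of $\chi$ are
$O(X^{-4})$ for $X\le z\le2X$, are $O(e^{-cR})$ on $[R/4,R/2]$, and vanish
elsewhere. Hence
\[
|\E^{(\ell)}[(A,0),\tilde Y]|\lesssim(R^{-2}+X^{-5/2}+\omega)\mathcal N(\tilde Y)
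\lesssim\omega\,\mathcal N(\tilde Y).
\]

For $\E^{(\ell)}[(0,B),\tilde Y]$, we integrate by parts on each side of $R$.
There is no boundary term, since $\tilde b(R)=0$. We find $f_1=-\omega B$ and
\[
f_2=2p\theta'\quad\text{for }r<R,\qquad
f_2=\frac{\Lambda_\ell}{r^2}\chi Q+2p\chi'-Q\Delta\chi=O(\omega\jz^{-1})
\quad\text{for }r>R .
\]
Since $\|B\|_{(0,R)}\lesssim R^{1/2}$, $\|\jz B\|_{(R,\infty)}\lesssim X^{1/2}$ and
$|\theta'|\le\ell/R$ on $(0,R)$, \eqref{dual} gives
\[
|\E^{(\ell)}[(0,B),\tilde Y]|\lesssim\bigl(\ell/R+\omega R^{1/2}\bigr)\mathcal N(\tilde Y).
\]
Now \eqref{lower} follows from Lemma~\ref{lem-dir} and Young's inequality.
\end{proof}

\begin{cor}\label{cor-sign}
Fix $\ell\ge0$ and $\gamma>0$, and let $\epsilon$ be small.
\begin{enumerate}
\item There is no two-dimensional subspace of $\X_\ell$ on which
$\E^{(\ell)}\le0$.
\item If $\ell\ge2$ and $\omega\le(\kappa_\ell-\gamma)\epsilon^{3/2}$, then
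$\E^{(j)}$ is positive definite on $\X_j$ for all $j\ge\ell$.
\item If $\ell\ge2$ and $\omega\ge(\kappa_\ell+\gamma)\epsilon^{3/2}$, then
$\E^{(\ell)}(tA,sB)<0$ for some $t,s$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), it suffices to find a hyperplane on which the form is positive definite.
If $\ell\ge1$, take $\{t=0\}$ and use $\omega^2R=o(R^{-1})$. If $\ell=0$, take
$\{s=-Mt\}$ with $M=2/((d-1)\sigma)$. On this hyperplane,
Proposition~\ref{prop-red} gives
\[
\E^{(0)}(Y)\ge\Bigl((1+o(1))M\omega-\frac{(d-1)\sigma+o(1)}{R^2}
-C\omega^2R\Bigr)t^2+c\,\mathcal N(\tilde Y)^2 .
\]
By Proposition~\ref{prop-R},
$M\omega\ge M\epsilon^2=(2(d-1)\sigma+o(1))R^{-2}$. Since $\omega R=o(1)$, the
coefficient of $t^2$ is positive.

For (2) and (3), use the variables $(t/R,\,s/\sqrt R)$. In these variables the
two error terms in \eqref{lower} have coefficients $o(1)$, and the matrix of
\eqref{matrix} is
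\[
\begin{pmatrix}(\ell-1)(\ell+d-1)\sigma&-\frac12\omega R^{3/2}\\
-\frac12\omega R^{3/2}&\ell\end{pmatrix}+o(1).
\]
By Proposition~\ref{prop-R} and $\sigma=2/15$, its determinant equals
\[
\tfrac14(d-1)^3\sigma^3\bigl(\kappa_\ell^2-\omega^2\epsilon^{-3}\bigr)+o(1).
\]
This proves (3), and it proves (2) for $j=\ell$. The case $j>\ell$ follows by
monotonicity.
\end{proof}

\subsection{The operator $L_+$}

\begin{prop}\label{prop-S1}
For small $\epsilon$, \textup{(S1)} holds and every eigenvalue of $\mathcal L$ is
purely imaginary.
\end{prop}

\begin{proof}
Let $a\in H^1$ be radial, nonzero and orthogonal to $Q$. Then
$\E^{(0)}(\xi_1a,\xi_2Q)=\xi_1^2\langle L_+^{(0)}a,a\rangle$ for all real
$\xi_1,\xi_2$. Corollary~\ref{cor-sign}(1) thus shows that $L_+^{(0)}$ is
positive definite on $Q^\perp$. On the other hand,
$\langle L_+^{(0)}A,A\rangle<0$ by \eqref{matrix}. Hence $L_+^{(0)}$ has exactly
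one negative eigenvalue and no kernel.

Let $e=(L_+^{(0)})^{-1}Q$, so that
$\langle L_+^{(0)}e,e\rangle=\langle e,Q\rangle$. This number is not zero, by
positivity on $Q^\perp$. If it were positive, then $L_+^{(0)}$ would be positive
on $\R e\oplus Q^\perp$, because the two summands are orthogonal for its form.
This is impossible, so $\langle e,Q\rangle<0$. Together with \eqref{gs+}, this
proves (S1), and it shows that $L_+\ge0$ on $Q^\perp$ in $L^2(\R^d)$.

Finally, let $(a,b)$ be a complex eigenfunction with eigenvalue $\zeta\ne0$, so
that $L_-b=\zeta a$ and $L_+a=-\zeta b$. Then $a\ne0$, $a\perp Q$ and
$\langle L_-b,b\rangle>0$. Pairing the equations with $b$ and $a$ gives
\[
0\le\langle L_+a,a\rangle=-(\zeta/\bar\zeta)\langle L_-b,b\rangle .
\]
Hence $\zeta/\bar\zeta=-1$.
\end{proof}

\subsection{Counting the modes}

We call \emph{mode} a nonzero real solution $Y=(a,b)$ of \eqref{system} that
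comes from an eigenfunction with $0<\lambda<\omega$, or from a threshold state
with $\lambda=\omega$. For any solution of \eqref{system},
\begin{equation}\label{channels}
\Bigl(-\Delta+\frac{\Lambda_\ell}{r^2}+\omega\mp\lambda\Bigr)(a\pm b)
=-(U_+a\pm U_-b),
\end{equation}
and $U_\pm$ decay exponentially. If $\lambda<\omega$, a mode therefore decays
exponentially, with its derivative.

If $\lambda=\omega$, then \eqref{growth} and variation of constants show that
$a-b$ decays exponentially. They also show that, up to an exponentially small
error, $a+b$ is a combination of $r^{2-d-\ell}$ and $r^\ell$, with $r^\ell$
replaced by $\log r$ when $d=2$ and $\ell=0$. These expansions can be
differentiated. The second function is excluded by \eqref{growth}. In all cases
$Y\in\X_\ell$ and $r^{d-1}(aa'+bb')\to0$.

Integration by parts now gives
\begin{equation}\label{pairing}
\E^{(\ell)}[Y,(f_1,f_2)]=(\lambda-\omega)
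\bigl(\langle b,f_1\rangle+\langle a,f_2\rangle\bigr)
\end{equation}
if $(f_1,f_2)\in\X_\ell$ decays exponentially or equals $Y$. The right side is
read as zero when $\lambda=\omega$. If $\lambda<\omega$, then
$\lambda\langle a,b\rangle=\langle L_-^{(\ell)}b,b\rangle\ge0$. Therefore
\begin{equation}\label{nonpos}
\E^{(\ell)}(Y)\le0\qquad\text{for every mode }Y .
\end{equation}

\begin{prop}\label{prop-modes}
Fix $\ell\ge2$ and $\gamma>0$, and let $\epsilon$ be small.
\begin{enumerate}
\item There is no mode in the sectors $0$ and $1$.
\item If $\omega\le(\kappa_\ell-\gamma)\epsilon^{3/2}$, there is no mode in any
sector $j\ge\ell$.
\item If $\omega\ge(\kappa_\ell+\gamma)\epsilon^{3/2}$, there is exactly one mode
in the sector $\ell$, up to scalar multiples, and it has $\lambda<\omega$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $Y$ be a mode. In the sector $0$, put $Z=(0,Q)$ and note that
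$\lambda\langle a,Q\rangle=\langle b,L_-^{(0)}Q\rangle=0$. In the sector $1$, put
$Z=(p,0)$ and note that $\lambda\langle b,p\rangle=\langle a,L_+^{(1)}p\rangle=0$.
In both cases the form vanishes on $Z$, and $Y$ is orthogonal to $Z$ for the form
by \eqref{pairing}. The pairs $Y$ and $Z$ are independent. By \eqref{nonpos} the
form is nonpositive on their span, which contradicts
Corollary~\ref{cor-sign}(1).

(2) This follows from \eqref{nonpos} and Corollary~\ref{cor-sign}(2).

(3) For $0\le\lambda<\omega$, consider the self-adjoint operator
\[
\begin{pmatrix}L_+^{(\ell)}&-\lambda\\-\lambda&L_-^{(\ell)}\end{pmatrix},
\]
whose essential spectrum is $[\omega-\lambda,\infty)$. The bottom of its spectrum
is continuous in $\lambda$. It is positive at $\lambda=0$, and it is negative for
$\lambda$ close to $\omega$ by Corollary~\ref{cor-sign}(3). It therefore vanishes
at some $\lambda\in(0,\omega)$, and this gives a mode.

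Suppose that there are two independent modes. If their frequencies agree, every
nonzero element of their span is a mode. If not, \eqref{pairing} and the symmetry
of the form show that they are orthogonal for $\E^{(\ell)}$. In both cases the
form is nonpositive on their span, contrary to Corollary~\ref{cor-sign}(1).
\end{proof}

\section{Absence of embedded eigenvalues}

\begin{prop}\label{prop-emb}
For small $\epsilon$, the system \eqref{system} has no nonzero square-integrable
solution with $\lambda>\omega$, in any sector.
\end{prop}

\begin{proof}
Suppose that $(a,b)$ is such a solution, and put $g=-b$. Then
\begin{equation}\label{ag}
L_+^{(\ell)}a=-\lambda g,\qquad L_-^{(\ell)}g=-\lambda a .
\end{equation}
All constants below are independent of $\lambda$.

\smallskip\noindent
\emph{Step 1: signs, and the nonradial sectors.}
This step follows the idea of \cite{CGP}. After multiplication by $r^{(d-1)/2}$,
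the system \eqref{channels} is an integrable perturbation, near infinity, of a
constant-coefficient system with exponents $\pm i\sqrt{\lambda-\omega}$ and
$\pm\sqrt{\lambda+\omega}$. By Levinson's theorem
\cite[Ch.~3, Theorem~8.1]{CL}, it has a basis of solutions asymptotic to those of
the unperturbed system. Only one of them is square-integrable. After
multiplication by a nonzero constant, both $a$ and $g$ are thus asymptotic to
$r^{-(d-1)/2}e^{-r\sqrt{\lambda+\omega}}$, and their derivatives decay
exponentially.

Let $r_0\ge0$ be the smallest number such that $a,g>0$ on $(r_0,\infty)$. If
$r_0=0$ or $a(r_0)=0$, then \eqref{ag} gives
\begin{equation}\label{neg}
\int_{r_0}^\infty\Bigl(a'^2+\frac{\Lambda_\ell}{r^2}a^2+V_+a^2\Bigr)d\mu
=-\lambda\int_{r_0}^\infty ag\,d\mu<0 .
\end{equation}
If $r_0>0$ and $g(r_0)=0$, the same inequality holds with $g$ and $V_-$ in place
of $a$ and $V_+$, which contradicts $L_-^{(\ell)}\ge0$. Hence \eqref{neg} holds.
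Since $L_+^{(\ell)}\ge0$ for $\ell\ge1$, we must have $\ell=0$.

Now $\langle a,Q\rangle=0$ by \eqref{ag}, so $r_0>0$ and $a(r_0)=0$. By
\eqref{neg} and \eqref{repulsive}, $r_0<R$. Normalize the solution by $a(R)=1$.
On $[R,\infty)$ we have $V_+>0$ and
\[
L_+^{(0)}(3Q-a)=3(U_+-U_-)Q+\lambda g>0 .
\]
The function $3Q-a$ vanishes at $R$ and at infinity, so the maximum principle
gives
\begin{equation}\label{a3Q}
0<a\le3Q\le1\qquad\text{on }[R,\infty).
\end{equation}
Define
\[
\phi=\frac gQ,\qquad m(r)=\int_r^\infty Qa\,d\mu=-\int_0^rQa\,d\mu .
\]
The second equation in \eqref{ag} integrates to
\begin{equation}\label{phi}
wQ^2\phi'=-\lambda m .
\end{equation}
In particular, $\phi$ is positive and decreasing on $[R,\infty)$.

\smallskip\noindent
\emph{Step 2: the upper bound $\lambda R=o(1)$.}
Let $\psi$ be as in Lemma~\ref{lem-psi}. The Wronskian $w(a'\psi-a\psi')$ is
nonnegative at $r_0$, and its derivative $\lambda wg\psi$ is positive on
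$(r_0,R)$. Hence
\[
a'(R)>\frac{\psi'(R)}{\psi(R)}=\frac{p'(R)}{p(R)}+O(R^{-2}).
\]
In terms of $J=w(ap'-a'p)=-wp^2(a/p)'$, this says that $J(R)\le CR^{-2}$. On the
other hand, \eqref{ode} and \eqref{ag} give
\[
J(r)=\lambda\int_r^\infty gp\,d\mu-\int_r^\infty\frac{d-1}{s^2}\,ap\,d\mu .
\]
For $r\ge R$, the last integral is $O(R^{-2})$ by \eqref{a3Q} and
\eqref{tailint}, and the first integrand is positive. It follows that
\begin{equation}\label{flux}
\lambda\int_R^\infty gp\,d\mu\lesssim R^{-2},\qquad
\sup_{r\ge R}|J(r)|\lesssim R^{-2}.
\end{equation}

Fix $T>1$, and choose $T'>T$ with $P(T')\le P(T)/2$. On $[R,R+T']$, the function
$p$ is bounded below by a positive constant depending on $T'$, by
Proposition~\ref{prop-in}. Hence \eqref{flux} gives $a/p=1/p(R)+o(1)$ there.
Since $p(R)\to8/81$, we have $a\ge p$ on this interval for small $\epsilon$.
Consequently, for $R\le r\le R+T$ and small $\epsilon$,
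\[
m(r)\ge\int_r^{R+T'}Qp\,ds=\frac{Q(r)^2-Q(R+T')^2}2\ge\frac14w(r)Q(r)^2 .
\]
By \eqref{phi} and $\phi(R+T)>0$, we get $\phi\ge\lambda(T-1)/4$ on $[R,R+1]$.
The first bound in \eqref{flux} now yields
\[
R^{-2}\gtrsim\lambda\int_R^{R+1}\phi\,Qp\,d\mu\gtrsim\lambda^2(T-1),
\]
with constants independent of $T$. Since $T$ is arbitrary, $\lambda R=o(1)$.

\smallskip\noindent
\emph{Step 3: the lower bound $\lambda R\gtrsim1$.}
By \eqref{ag}, \eqref{gs-} and \eqref{phi},
\begin{equation}\label{equi}
\langle L_+^{(0)}a,a\rangle=-\lambda\langle a,g\rangle
=\langle L_-^{(0)}g,g\rangle=\lambda^2\int_0^\infty\frac{m^2}{wQ^2}\,dr .
\end{equation}
Write $a=tA+\tilde a$ with $t=1/p(R)$, and put $D=\|\tilde a\|_{(0,R)}$. Since
$m(R)>0$,
\[
1\lesssim t\int_0^RQA\,d\mu<-\int_0^RQ\tilde a\,d\mu\lesssim R^{1/2}D .
\]
Thus $D^2\gtrsim R^{-1}$. Proposition~\ref{prop-red}, applied to $Y=(a,0)$, then
gives
\begin{equation}\label{pot}
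\langle L_+^{(0)}a,a\rangle=\E^{(0)}(a,0)\ge cD^2-CR^{-2}\gtrsim D^2 .
\end{equation}

We next estimate the integral in \eqref{equi}. For $r\le R$, \eqref{in} and the
Cauchy--Schwarz inequality give $|m|\lesssim we^{kz}+(Rw)^{1/2}D$. Hence
\[
\int_0^R\frac{m^2}{wQ^2}\,dr\lesssim1+R^2D^2 .
\]
For $r\ge R$, \eqref{a3Q} and \eqref{tailint} give
$0<m\lesssim wQ^2\min\{Q^{-1},X\}$. Using \eqref{tailint} once more, together
with \eqref{out}, we find
\[
\int_R^\infty\frac{m^2}{wQ^2}\,dr\lesssim\int_R^\infty\min\{1,X^2Q^2\}\,d\mu
\lesssim X+X^3Q(R+X)^2\lesssim R .
\]
Since $R\lesssim R^2D^2$, \eqref{equi} and \eqref{pot} give
$D^2\lesssim\lambda^2R^2D^2$. Thus $\lambda R\gtrsim1$, which contradicts Step~2
when $\epsilon$ is small.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-none} and~\ref{thm-count}]
Take $K=\kappa$ in \eqref{range}. Proposition~\ref{prop-S1} gives (S1) and shows
that all eigenvalues are imaginary. Proposition~\ref{prop-emb} excludes the
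eigenvalues $\pm i\lambda$ with $\lambda>\omega$. Every remaining nonzero
eigenvalue, and every threshold state, gives a mode in some sector.

In Theorem~\ref{thm-none} there is no mode, by
Proposition~\ref{prop-modes}(1) and by Proposition~\ref{prop-modes}(2) with
$\ell=2$. This proves (S2) and (S3). In Theorem~\ref{thm-count}, we use part (1),
part (2) with $\ell=n+1$, and part (3) for each of the finitely many sectors
$2\le\ell\le n$. This gives the stated count. All these modes have
$\lambda<\omega$, so (S3) holds as well.
\end{proof}

\section{Asymptotic stability}

We use the following special case of a theorem of Cuccagna \cite{Cu}. One step of
the original proof was corrected in \cite{CPV}, and we quote the result from
\cite[Section~2]{CM}.

\begin{thm}[Cuccagna]\label{thm-cu}
Let $d\ge3$, and let $\tilde\beta\in C_c^\infty(\R)$ be real with
$\tilde\beta(0)=0$. Suppose that
\begin{equation}\label{trunc}
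i\partial_tu=-\Delta u+\tilde\beta(|u|^2)u
\end{equation}
has a smooth family of positive radial ground states $Q_\omega$, for $\omega$ in
an open interval $\mathcal O\subset(0,\infty)$, all satisfying
\textup{(S1)--(S3)}. Then for each $\omega_0\in\mathcal O$ there are $N$,
$\delta$ and $C$ such that \eqref{data} implies \eqref{decay} for the solution of
\eqref{trunc}, with $\omega(t)\in\mathcal O$ and $|v(t)|\le C$.
\end{thm}

\begin{proof}[Proof of Corollary~\ref{cor-stab}]
By (S1), $L_+$ is invertible on radial functions. The implicit function theorem
in $H^j_{\rm rad}$, with $j>d/2+1$, gives a smooth branch of solutions $Q_\omega$
of \eqref{elliptic} through $Q_{\omega_0}$. Each $Q_\omega$ lies in the kernel of
its operator $L_-$. At $\omega_0$, zero is the lowest eigenvalue of $L_-$, and it
is simple and isolated. For $\omega$ near $\omega_0$, the function $Q_\omega$ is
therefore the lowest eigenfunction, and so it is positive. Hence
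Theorem~\ref{thm-none} applies on a small interval $\mathcal O$ around
$\omega_0$. We may assume that the branch is bounded in $W^{1,\infty}$ on
$\mathcal O$.

Choose $\tilde\beta\in C_c^\infty(\R)$ equal to $\beta$ on $[0,4]$. Since
$Q_\omega\le q_*<3/2$, the ground states and their linearizations are unchanged.
Theorem~\ref{thm-cu} gives \eqref{decay} for the solution $u$ of \eqref{trunc}.
In particular, $\|\nabla u(t)\|_{L^\infty}$ is bounded, uniformly in $t\ge0$ and
in the datum.

By (S1), $Q_{\omega_0}$ is orbitally stable in $H^1$ for \eqref{trunc}
\cite{We,GSS}. After decreasing $\delta$, the solution $u(t)$ thus stays as close
as we wish in $L^2$ to the orbit of $Q_{\omega_0}$ under phase rotations and
translations. Interpolating with the gradient bound, we obtain
$\|u(t)\|_{L^\infty}\le2$ for all $t\ge0$. Therefore $u$ solves \eqref{NLS}. We
may take $N>d/2$. Then $u$ stays in $H^N$, because it is bounded, and it is the
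unique $H^N$ solution of \eqref{NLS} with datum $u_0$.
\end{proof}

\end{document}
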